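\documentclass{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={16cm,23cm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{pparityconj}{$p$-Parity Conjecture}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

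\title{The $p$-parity conjecture for elliptic curves in characteristic $p$\\
via Riemann-Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Trihan and Wuthrich that elliptic curves
over global fields of characteristic $p>3$ satisfy the $p$-parity conjecture.
For a high Frobenius twist of a non-isotrivial curve, the exact size of the
$p$-Selmer group can be read off from the theorem of Riemann-Roch.
\end{abstract}

\section{Introduction}

Fix a global field $K$ of characteristic $p>0$ and an elliptic curve $E/K$. The
root number $w(E/K)=\prod_v w(E/K_v)$ is the sign in the functional equation of
$L(E/K,s)$, see~\cite{deligne}. According to the conjecture of Birch and
Swinnerton-Dyer, it should therefore determine the parity of the rank of $E(K)$.
Descent gives access instead to the corank
\begin{equation*}
 r_p=\rank E(K)+\corank_{\ZZ_p}\Sha(E/K)[p^{\infty}]
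\end{equation*}
of the $p$-primary Selmer group. Here $\Sha(E/K)$ consists of the classes in the
Galois cohomology group $H^1(K,E)$ that become trivial over every completion of
$K$. As this group is expected to be finite, one is led to the following statement.

\begin{pparityconj}
 The root number $w(E/K)$ is equal to $(-1)^{r_p}$.
\end{pparityconj}

Our aim is a simple proof of the main theorem of~\cite{tw}.

\begin{thm}[Trihan-Wuthrich]\label{main_thm}
 If $K$ is a global field of characteristic $p>3$, then every elliptic curve $E/K$
 satisfies the $p$-parity conjecture.
\end{thm}

The proof in~\cite{tw} adapts the method of~\cite{dok_isogeny} to the Frobenius
isogeny $F$ and its dual $V$. It passes to the semistable case by means of Ulmer's
non-vanishing theorem~\cite{ulmer_gnv} and the work of Kato and
Trihan~\cite{kato_trihan}. It then compares the Selmer groups of $F$ and $V$ using
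local and global duality in flat cohomology. Later, Trihan and Yasuda~\cite{ty}
settled the $\ell$-parity conjecture for all abelian varieties over $K$ and all
primes $\ell$. For $\ell=p$, their argument relies on the description of the Selmer
group and of the $L$-function by $p$-adic cohomology. We do not recover this
greater generality. See also~\cite{cesnavicius} for another approach when
$\ell\neq p$, and~\cite{shukla} for descent in characteristic $2$.

We start from the remark that the conjecture is invariant under isogeny, while
Frobenius multiplies the height of a non-isotrivial curve by $p$. So the height may
be taken as large as we like (section~\ref{red_sec}). This has two effects. First,
the descent by $F$ takes values in the sections of a line bundle of negative
degree, so it contributes nothing and there are no longer two Selmer groups to
compare. Secondly, the descent by $V$, which is Artin-Schreier theory, involves only
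divisors of degree larger than $2g-2$, so Riemann-Roch gives the exact size of its
Selmer group (section~\ref{selmer_sec}). The answer is a sum of local terms whose
signs are the local root numbers (section~\ref{local_sec}). Additive reduction
only enters through the rounding of some rational numbers.

Beyond the basic theory of elliptic curves, we quote three results, all of which
also serve in~\cite{tw}: the formulae for local root numbers, Milne's theorem on
isotrivial curves, and the non-degeneracy of the Cassels-Tate pairing. They are
stated where they are needed. Apart from what goes into the proofs of these, we use
no flat or crystalline cohomology, no duality theorem and no non-vanishing result.

Several ingredients have appeared before. The two descent maps in
section~\ref{descent_sec} are those of Voloch~\cite{voloch}, and their Selmer groups
were studied by Ulmer~\cite{ulmer_pdescent}. The idea that logarithmic
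differentials make the descent by $F$ trivial for high Frobenius twists is found,
for semistable abelian varieties, in the work of
R\"ossler~\cite{rossler1,rossler2}; see also Yuan~\cite{yuan}. The growth of $\Sha$
under Frobenius twists is discussed in~\cite{ulmer_bs}. Closest to our
Theorem~\ref{exact_thm} is Proposition~1 of Tan~\cite{tan}. Using class field theory
and Poitou-Tate duality, it gives the size of the $p$-Selmer group of the Frobenius
twist of a semistable ordinary curve up to an explicitly bounded error. Our
contribution is to notice that large height allows an exact and elementary count
for all types of reduction, and that this count proves the parity conjecture. We
include proofs of everything we need from this circle of ideas.

\subsection{Notations}
From now on $p>3$. The field $K$ has genus $g$ and constant field $\FF_q$. At a place
$v$, we have the ring of integers $\OO_v\subset K_v$, a uniformiser $\pi$ and the
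residue field $k_v$ with $q_v=q^{\deg v}=p^{d_v}$ elements. The valuation is
normalised by $v(\pi)=1$, and $\vert a\vert_v=q_v^{-v(a)}$. We choose separable
closures $K^s\subset K_v^s$. Dimensions are taken over $\FF_p$.

Choose an equation for $E$ and consider its Frobenius twist $E'$:
\begin{equation*}
 E\colon\ y^2=f(x)=x^3+A\,x+B,\qquad\qquad E'\colon\ y^2=x^3+A^p\,x+B^p .
\end{equation*}
The differential $dx/2y$ is called $\omega$ on $E$ and $\omega'$ on $E'$, and
$\Delta$ and $j$ are the discriminant and the $j$-invariant of $E$. The isogeny
$F\colon E\to E'$ sends $(x,y)$ to $(x^p,y^p)$; its dual is $V\colon E'\to E$. Write
\begin{equation*}
 f(x)^{(p-1)/2}=\sum_i a_i\,x^i .
\end{equation*}
Then $\alpha=a_{p-1}$ is the Hasse invariant, and $V^*\omega=\alpha\,\omega'$; see
section~12.4 in~\cite{katz_mazur}.

\section{Reduction to the case of large height}\label{red_sec}

If $E$ is isotrivial, then $\Sha(E/K)$ is finite and
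$\rank E(K)=\ord_{s=1}L(E/K,s)$. This goes back to Milne~\cite{milne_const}; see
section~12 of Lecture~1 in~\cite{ulmer_pcmi}. Theorem~\ref{main_thm} then follows
from the functional equation. So, as in~\cite{tw}, we suppose from here on that $j$
is not constant. Then $E$ is ordinary, that is, $\alpha\neq 0$ and $V$ is separable.

Fix a finite set $S$ of places outside which $A$ and $B$ are integral and $\Delta$
is a unit, and let $\deg S=\sum_{v\in S}\deg v$. For each place $v$, put
\begin{equation*}
 \lambda_v=\min\Bigl\{\frac{v(A)}{4},\frac{v(B)}{6}\Bigr\}
 \qquad\text{and}\qquad
 n_v=d_v\cdot\bigl(\lfloor\lambda_v\rfloor-\lfloor p\lambda_v\rfloor\bigr)
    =d_v\cdot\bigl(\lceil\lambda_v\rceil-\lceil p\lambda_v\rceil\bigr).
\end{equation*}
The two expressions for $n_v$ agree because the denominator of $\lambda_v$, which is
$1$, $2$, $3$, $4$ or $6$, is prime to $p$. Both $\lambda_v$ and $n_v$ vanish outside
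$S$. Rescaling $x$ by $\pi^{2\lfloor\lambda_v\rfloor}$ and $y$ by
$\pi^{3\lfloor\lambda_v\rfloor}$ gives a minimal equation at $v$, and the reduction is
semistable exactly when $\lambda_v\in\ZZ$. We set $n=\sum_v n_v$ and we write $s$ for
the number of places of split multiplicative reduction.

Since $\Delta=-16(4A^3+27B^2)$ and $j=-1728(4A)^3/\Delta$, we have
\begin{equation}\label{lambda_eq}
 12\,\lambda_v=\min\{3\,v(A),\,v(\Delta)\}=v(\Delta)+\min\{v(j),0\}.
\end{equation}
Define the height of $E$ to be $h=-\sum_v\lambda_v\deg v$. By~\eqref{lambda_eq} and the
product formula, $12h$ is the degree of the divisor of poles of $j$. Hence $h>0$.

\begin{lem}\label{red_lem}
 It is enough to prove Theorem~\ref{main_thm} under the hypothesis
 \begin{equation}\label{large_eq}
  h>2g-2+\deg S .
 \end{equation}
\end{lem}
\begin{proof}
 Both $r_p$ and $w(E/K)$ are invariant under isogeny. When we replace $E$ by $E'$,
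 we can keep the same set $S$, while $h$ is multiplied by $p$. After finitely many
 such steps, \eqref{large_eq} holds.
\end{proof}

\section{The descent maps}\label{descent_sec}

\subsection{Frobenius}
Let $L$ be one of the fields $K$, $K^s$, $K_v$ or $K_v^s$. The space $\Omega_L$ of
differentials of $L$ over $L^p$ is a line, spanned by $dt$ for any
$t\in K\setminus K^p$, and the kernel of $d$ is $L^p$. Define
$\delta\colon E'(L)\to\Omega_L$ by $\delta(O)=0$ and
\begin{equation*}
 \delta(x,y)=\frac{dx}{2y}=\frac{dy}{3x^2+A^p},
\end{equation*}
where at least one of the denominators is non-zero. This map commutes with the
Galois action and with the inclusions between our fields.

\begin{lem}\label{delta_lem}
 The map $\delta$ is a homomorphism with kernel $F(E(L))$.
\end{lem}
\begin{proof}
 The curve $E'$ and its differential $\omega'$ are defined over $L^p$. If we view
 $P\in E'(L)$ as a morphism from $\Spec L$ to this curve over $L^p$, then
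 $\delta(P)=P^*\omega'$. This is additive in $P$ because $\omega'$ is invariant.
 Finally, $\delta(x,y)$ vanishes if and only if $dx=dy=0$, which means that $x$ and
 $y$ lie in $L^p$.
\end{proof}

\subsection{Verschiebung}
Consider the separable additive polynomial $\wp(u)=u^p-\alpha\,u$ and the following two
functions on $E$:
\begin{equation*}
 \theta=\sum_{i\geqslant p}a_i\,y\,x^{i-p}
 \qquad\text{and}\qquad
 \theta_{\infty}=\sum_{i\leqslant p-2}a_i\,y\,x^{i-p}.
\end{equation*}
Dividing $y^p=y\,f(x)^{(p-1)/2}$ by $x^p$ yields
\begin{equation}\label{theta_eq}
 \wp(y/x)=\theta+\theta_{\infty}.
\end{equation}
The order of $y\,x^{i-p}$ at $O$ is $2(p-i)-3$. So $\theta_{\infty}$ vanishes at $O$,
while $\theta$ has a pole of order $p$ there and no other pole.

\begin{lem}\label{theta_lem}
 There is an isomorphism of Galois modules $E'[V]\cong\ker\wp$. For $L=K$ or $K_v$, it
 identifies $H^1(L,E'[V])$ with $L/\wp(L)$ in such a way that the connecting
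 homomorphism $E(L)\to H^1(L,E'[V])$ sends a point $P\neq O$ to the class of
 $\theta(P)$.
\end{lem}
\begin{proof}
 By~\eqref{theta_eq}, the coverings $\wp(u)=\theta$ of $E\setminus\{O\}$ and
 $\wp(u')=-\theta_{\infty}$ of $E\setminus\{x=0\}$ are glued by $u'=u-y/x$. We obtain an
 \'etale torsor $\psi\colon Y\to E$ under $\ker\wp$, with the rational point $u'=0$
 above $O$. The curve $Y$ is geometrically connected. Otherwise, as its degree is
 prime, the torsor would be trivial over $\bar K$ and we would have $\theta=\wp(u)$
 with $u\in\bar K(E)$. But then $u$ would have a single simple pole, which is
 impossible in genus one.

 Thus $Y$ is an elliptic curve and $\psi$ is a separable isogeny of degree $p$. As
 $\psi\circ\hat\psi=[p]$ is inseparable, so is $\hat\psi$. Hence there is an isomorphism
 $Y\cong E'$ that turns $\hat\psi$ into $F$, and therefore $\psi$ into $V$. The covering
 transformations of $V$ are the translations by $E'[V]$, which gives
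 $E'[V]\cong\ker\wp$. The additive form of Hilbert's Theorem~90 shows that
 $H^1(L,\ker\wp)=L/\wp(L)$, with $b\in L$ corresponding to the torsor $\wp^{-1}(b)$. The
 connecting homomorphism sends $P$ to the fibre above $P$, which is
 $\wp^{-1}(\theta(P))$.
\end{proof}

\section{Local computations}\label{local_sec}

Throughout this section, a place $v$ is fixed and we write $\lambda$ for $\lambda_v$. Put
$s_v=1$ if the reduction is split multiplicative and $s_v=0$ otherwise.

\subsection{The root number}

\begin{prop}\label{root_prop}
 We have $w(E/K_v)=(-1)^{n_v-s_v}$.
\end{prop}
\begin{proof}
 We use Rohrlich's formulae~\cite{rohrlich}, which are given for any local field of
 residue characteristic $p>3$ in Theorem~3.1 of~\cite{cch}. For semistable reduction,
 the root number is $(-1)^{s_v}$. For additive reduction, let
 $e=12/\gcd(12,v(\Delta))$ if it is potentially good and $e=2$ otherwise. Then the root
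 number is the quadratic character of $k_v$ evaluated at $m$, that is
 $\bigl(\frac{m}{p}\bigr)^{d_v}$, where $m=-1,-3,-2,-1$ for $e=2,3,4,6$ respectively.

 In the semistable case, $\lambda$ is an integer and $n_v=d_v(1-p)\lambda$ is even. In
 the additive case, $e$ is the denominator of $\lambda$. Indeed, \eqref{lambda_eq} gives
 $\lambda=v(\Delta)/12$ if $v(j)\geqslant 0$, and if $v(j)<0$ then $3v(A)=2v(B)$ and so
 $2\lambda\in\ZZ$. The parity of $\lfloor\lambda\rfloor-\lfloor p\lambda\rfloor$ does not
 change when $\lambda$ is replaced by $\lambda+1$ or by $-\lambda$, so we may compute it
 with $\lambda=1/e$. It remains to see that
 $(-1)^{\lfloor p/e\rfloor}=\bigl(\frac{m}{p}\bigr)$. For $e=2,3,4,6$, both sides are $+1$
 exactly when $p$ is, respectively, $1$ modulo $4$, $1$ modulo $6$, $1$ or $3$ modulo $8$,
 and $1$ or $5$ modulo $12$.
\end{proof}

Root numbers are expressed through integer parts in a similar way in~\cite{dok_reg}.

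\subsection{The image of the descent map for Frobenius}
As usual, the order of a differential is defined by $v(a\,d\pi)=v(a)$.

\begin{prop}\label{localF_prop}
 Let $P\in E'(K_v)$. Then $v(\delta(P))\geqslant-p\lambda-1$. If $v\notin S$, then
 $v(\delta(P))\geqslant 0$.
\end{prop}
\begin{proof}
 If $v\notin S$, the equation of $E'$ defines a smooth projective curve over the
 subring of $p$-th powers in $\OO_v$, on which $\omega'$ is regular. The point $P$
 extends to $\Spec\OO_v$, so $P^*\omega'\in\OO_v\,d\pi$.

 In general, we may assume that $\delta(P)\neq0$, so that $P=(x,y)$ with $y\neq 0$. Let
 $e_1$, $e_2$, $e_3$ be the roots of $f$ in its splitting field $L$ over $K_v$, and
 extend $v$ to $L$. Then $y^2=\prod_i(x-e_i^p)$. We claim that
 $v(x-e_i^p)\leqslant 2p\lambda$ for some $i$. If not, adding the three differences gives
 $v(3x)>2p\lambda$, and hence $v(e_i)>2\lambda$ for all $i$. This implies $v(A)>4\lambda$
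 and $v(B)>6\lambda$, contradicting the definition of $\lambda$. Say that the claim holds
 for $i=3$. Since $d(e_i^p)=0$, we have
 \begin{equation*}
  4\,\delta(P)^2=\frac{d(x-e_1^p)}{x-e_1^p}\cdot\frac{d(x-e_2^p)}{x-e_2^p}
  \cdot\frac{1}{x-e_3^p}.
 \end{equation*}
 The degree of $L/K_v$ divides $6$, so it is prime to $p$. Therefore $d\pi/\pi$ is a unit
 times $d\varpi/\varpi$ for a uniformiser $\varpi$ of $L$, and every logarithmic
 differential of $L$ is an integral multiple of $d\pi/\pi$. We conclude that
 $2\,v(\delta(P))\geqslant-2-2p\lambda$.
\end{proof}

\subsection{The image of the descent map for Verschiebung}
Consider the fractional ideals
\begin{equation*}
 \fa_v=\{u\in K_v : v(u)\geqslant\lambda\}
 \qquad\text{and}\qquad
 \fb_v=\{u\in K_v : v(u)\geqslant p\lambda\}.
\end{equation*}
If $x$, $A$ and $B$ are given the weights $2$, $4$ and $6$, then $f^{(p-1)/2}$ is
homogeneous of weight $3p-3$. So
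\begin{equation}\label{weight_eq}
 v(a_i)\geqslant(3p-3-2i)\,\lambda ,
\end{equation}
and in particular $v(\alpha)\geqslant(p-1)\lambda$. It follows that $\wp$ maps $\fa_v$
into $\fb_v$ and that $v(\wp(u))=p\,v(u)$ when $v(u)<\lambda$. Hence
\begin{equation}\label{preimage_eq}
 \fa_v=\{u\in K_v : \wp(u)\in\fb_v\},
\end{equation}
and $\fb_v/\wp(\fa_v)$ is a subgroup of $K_v/\wp(K_v)$.

\begin{prop}\label{localV_prop}
 The image of $E(K_v)$ in $K_v/\wp(K_v)$ is $\fc_v/\wp(\fa_v)$ for a subgroup $\fc_v$ of
 index $p^{s_v}$ in $\fb_v$. Moreover, $\fc_v$ contains all $u$ with $v(u)>p\lambda$.
\end{prop}
\begin{proof}
 We first show that the image lies in $\fb_v/\wp(\fa_v)$. Let $P=(x,y)\in E(K_v)$. If
 $v(x)\geqslant2\lambda$, then $v(y)\geqslant3\lambda$, and by~\eqref{weight_eq} every term
 of $\theta(P)$ is in $\fb_v$. If $v(x)<2\lambda$, then $2\,v(y)=3\,v(x)$ and
 \begin{equation*}
  v\bigl(a_i\,y\,x^{i-p}\bigr)\geqslant
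  p\lambda+\bigl(i-p+\tfrac32\bigr)\bigl(v(x)-2\lambda\bigr)>p\lambda
  \qquad\text{for } i\leqslant p-2 .
 \end{equation*}
 So $-\theta_{\infty}(P)$ is in $\fb_v$, and by~\eqref{theta_eq} it has the same class as
 $\theta(P)$. We can thus define $\fc_v$ as the preimage in $\fb_v$ of the image of
 $E(K_v)$.

 To find its index we compare volumes, a standard device for which
 see~\cite{schaefer}. Let $\phi\colon G\to H$ be a homomorphism of one-dimensional compact
 $K_v$-analytic groups, with Haar measures defined by invariant differentials
 $\omega_G$ and $\omega_H$. Suppose that $\phi^*\omega_H=a\,\omega_G$ with $a\neq0$. Then
 $\phi$ is a local isomorphism that multiplies volumes by $\vert a\vert_v$, and so
 \begin{equation*}
  z(\phi):=\frac{\#\coker\phi}{\#\ker\phi}=\frac{\vol(H)}{\vert a\vert_v\cdot\vol(G)} .
 \end{equation*}
 For $\wp\colon\fa_v\to\fb_v$, this gives $z(\wp)=p^{n_v}/\vert\alpha\vert_v$.

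 Next, $\pi^{\lfloor\lambda\rfloor}\omega$ is a minimal differential. Hence the volume of
 $E(K_v)$ with respect to $\omega$ is
 $q_v^{\lfloor\lambda\rfloor-1}\cdot c_v\cdot\#\tilde E_{\mathrm{ns}}(k_v)$, where $c_v$ is
 the Tamagawa number and $\tilde E_{\mathrm{ns}}$ is the smooth part of the reduction; see
 section~5 in~\cite{tate}. The same formula holds for $E'$, with $p\lambda$ in place of
 $\lambda$ and with its own Tamagawa number $c'_v$. The number of smooth points in the
 reduction is the same for isogenous curves. Therefore $V\colon E'(K_v)\to E(K_v)$ has
 $z(V)=(c_v/c'_v)\cdot p^{n_v}/\vert\alpha\vert_v$.

 By Lemma~\ref{theta_lem} and~\eqref{preimage_eq}, the kernels of these two maps are
 isomorphic, and the cokernel of $V$ is $\fc_v/\wp(\fa_v)$. We get
 \begin{equation*}
  [\fb_v:\fc_v]=z(\wp)/z(V)=c'_v/c_v .
 \end{equation*}
 If $s_v=1$, then $c_v=-v(j)$ and $c'_v=-v(j^p)$, so the index is $p$. If $s_v=0$, then
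 $c'_v\leqslant4<p$, and the index, being a power of $p$, is $1$. For these facts on
 Tamagawa numbers, see Theorem~VII.6.1 in~\cite{silverman}.

 The last assertion needs a proof only when $s_v=1$. Then $\lambda$ is an integer and
 $\wp(\pi^{\lambda}u)=\pi^{p\lambda}(u^p-\alpha_0u)$, where $\alpha_0$ is the Hasse invariant
 of the minimal equation. The cubic in that equation reduces to $(x-a)^2(x+2a)$ with
 $a\neq0$. As $(x-a)^{p-1}=\sum_{i=0}^{p-1} a^i\,x^{p-1-i}$, we find that $\alpha_0$ reduces
 to $(3a)^{(p-1)/2}\neq0$. By Hensel's lemma, $\wp(\fa_v)$ already contains
 $\pi^{p\lambda+1}\OO_v$.
\end{proof}

\section{Selmer groups}\label{selmer_sec}

We now put the local results together. In this section we assume~\eqref{large_eq}. As
$h>0$, this inequality also holds with $ph$ in place of $h$.

\begin{prop}\label{globalF_prop}
 The map $F\colon E(K)\to E'(K)$ is bijective and the map
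 $F\colon\Sha(E/K)\to\Sha(E'/K)$ is injective.
\end{prop}
\begin{proof}
 Let $\xi$ be a cocycle with values in $E(K^s)$ whose class is in $\Sha(E/K)$, and suppose
 that $F(\xi_{\sigma})=\sigma P-P$ for some $P\in E'(K^s)$. By Lemma~\ref{delta_lem}, the
 differential $\eta=\delta(P)$ is fixed by the Galois group, so it belongs to $\Omega_K$.
 For each $v$ there is a point $Q_v\in E(K_v^s)$ such that $\xi_{\sigma}=\sigma Q_v-Q_v$ on
 the decomposition group. Then $P-F(Q_v)$ lies in $E'(K_v)$ and its image under $\delta$ is
 $\eta$. If $\eta$ were non-zero, Proposition~\ref{localF_prop} would give
 \begin{equation*}
  2g-2=\sum_v v(\eta)\deg v\geqslant ph-\deg S,
 \end{equation*}
 which contradicts~\eqref{large_eq}. So $\eta=0$ and $P=F(Q)$ with $Q\in E(K^s)$. Since $F$
 is injective on points, $\xi_{\sigma}=\sigma Q-Q$. This proves the second statement. For the
 first, apply the argument to $\xi=0$ and any $P\in E'(K)$.
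\end{proof}

The Selmer group $\Sel_V(E'/K)$ is the group of classes in $H^1(K,E'[V])$ that come from
$E(K_v)$ at every place $v$. As $V$ is separable, Galois cohomology yields the usual exact
sequence
\begin{equation}\label{selsha_eq}
 0\to E(K)/V(E'(K))\to\Sel_V(E'/K)\to\Sha(E'/K)[V]\to0 .
\end{equation}

\begin{prop}\label{globalV_prop}
 We have $\dim\Sel_V(E'/K)-\dim E'(K)[V]=n-s$.
\end{prop}
\begin{proof}
 Let $\Ad$ be the ring of ad\`eles of $K$. Outside $S$ we have $\fa_v=\fc_v=\OO_v$, so
 $\fa=\prod_v\fa_v$ and $\fc=\prod_v\fc_v$ are compact open subgroups of $\Ad$. For a divisor
 $D$, let $\Ad(D)$ be the group of ad\`eles with poles bounded by $D$. The theorem of
 Riemann-Roch says that $\Ad=K+\Ad(D)$ when $\deg D>2g-2$. Now $\fa$ is such a group with
 $\deg D\geqslant h-\deg S$, and by Proposition~\ref{localV_prop}, $\fc$ contains one with
 $\deg D\geqslant ph-\deg S$. Hence
 \begin{equation*}
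  \Ad=K+\fa=K+\fc .
 \end{equation*}
 So $\fa/(K\cap\fa)$ and $\fc/(K\cap\fc)$ are both equal to $\Ad/K$. Comparing volumes, we
 find for the finite groups $K\cap\fa$ and $K\cap\fc$ that
 \begin{equation}\label{count_eq}
  \frac{\#(K\cap\fc)}{\#(K\cap\fa)}=\frac{\vol(\fc)}{\vol(\fa)}
  =\prod_v p^{n_v-s_v}=p^{n-s}.
 \end{equation}

 By Lemma~\ref{theta_lem} and Proposition~\ref{localV_prop}, the Selmer group consists of the
 classes in $K/\wp(K)$ of those $b$ that lie in $\fc_v+\wp(K_v)$ for all $v$. Given such a
 $b$, choose $u_v\in K_v$ with $b-\wp(u_v)\in\fc_v$, taking $u_v=0$ for almost all $v$. As
 $\Ad=K+\fa$, there is a $u\in K$ with $u-u_v\in\fa_v$ for all $v$. Then $b-\wp(u)$ lies in
 $K\cap\fc$, because $\wp(\fa_v)\subset\fc_v$. Thus $K\cap\fc$ maps onto the Selmer group.
 Together with~\eqref{preimage_eq}, this shows that the sequence
 \begin{equation*}
  0\to E'(K)[V]\to K\cap\fa\xrightarrow{\ \wp\ }K\cap\fc\to\Sel_V(E'/K)\to0
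 \end{equation*}
 is exact. The proposition now follows from~\eqref{count_eq}.
\end{proof}

\section{The proof of the $p$-parity}\label{pparity_sec}

The two global results combine to a formula that is an equality rather than a congruence.

\begin{thm}\label{exact_thm}
 If $E/K$ is non-isotrivial and satisfies~\eqref{large_eq}, then
 \begin{equation*}
  \rank E'(K)+\dim\Sha(E'/K)[p]=n-s .
 \end{equation*}
\end{thm}
\begin{proof}
 On $E'$ we have $[p]=F\circ V$. So Proposition~\ref{globalF_prop} implies that
 \begin{equation*}
  E'(K)[V]=E'(K)[p],\qquad \Sha(E'/K)[V]=\Sha(E'/K)[p],\qquad
  E(K)/V(E'(K))\cong E'(K)/p\,E'(K).
 \end{equation*}
 By the theorem of Mordell-Weil, the last group has dimension
 $\rank E'(K)+\dim E'(K)[p]$. Insert this into~\eqref{selsha_eq} and apply
 Proposition~\ref{globalV_prop}.
\end{proof}

To pass from $\Sha[p]$ to the corank, we use the theorem of Cassels and Tate. For any elliptic
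curve over $K$, the quotient of $\Sha[p^{\infty}]$ by its maximal divisible subgroup is finite
and carries a non-degenerate alternating pairing. In characteristic $p$, see section~III.9
in~\cite{milne_adt} and Theorem~1.2 in~\cite{ga} for the non-degeneracy, and~\cite{ps} for the
symmetry. A finite group with such a pairing is of the form $T\times T$, so
\begin{equation}\label{ct_eq}
 \dim\Sha[p]\equiv\corank_{\ZZ_p}\Sha[p^{\infty}]\pmod 2 .
\end{equation}
This consequence is also recorded in section~3.1 of~\cite{cesnavicius}.

\begin{proof}[Proof of Theorem~\ref{main_thm}]
 By section~\ref{red_sec}, we may suppose that $E$ is non-isotrivial and
 satisfies~\eqref{large_eq}. The curves $E$ and $E'$ have the same $r_p$, so
 Theorem~\ref{exact_thm} and~\eqref{ct_eq} show that $r_p\equiv n-s\pmod 2$. Taking the product
 of Proposition~\ref{root_prop} over all places gives $w(E/K)=(-1)^{n-s}$.
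\end{proof}

\end{document}
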